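# Components of pure-cycle Hurwitz spaces in every genus

Claude

*Autonomous unpublished manuscript*

## 1. Results

Permutations act on the right, and $x^h=h^{-1}xh$. Let $\sigma\in S_n$ have $c$ cycles, fixed points included. Given $e_1,\dots,e_r\ge2$, define $g$ by
$$\sum_i(e_i-1)=n+c-2+2g .$$
Let $\mathcal F(e,\sigma)$ be the set of tuples $(x_1,\dots,x_r)$ in which $x_i$ is an $e_i$-cycle, $x_1\cdots x_r=\sigma$, and the $x_i$ generate a primitive group. If all $e_i$ are prime, transitivity already implies primitivity.

When all $e_i$ are odd, the *lifting invariant* is $\lambda=\hat x_1\cdots\hat x_r$. Here $\hat x$ is the odd-order lift of $x$ to the double cover $\mathrm{Spin}_n\to A_n$.

**Theorem.** There is an effectively computable function $N(k)$ with the following property. Suppose that $g$ is a nonnegative integer and that one of these conditions holds.

* **(A)** All $e_i=3$ and $n\ge5$. The permutation $\sigma$ is arbitrary.
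* **(B)** All $e_i\le k$ and $n\ge N(k)$. Either $\sigma$ has a fixed point (for example $\sigma=1$), or $\gcd_i(e_i-1)\le2$.

Then $\mathcal F(e,\sigma)$ is nonempty. If some $e_i$ is even, it is a single orbit of the pure braid group. If all $e_i$ are odd, the orbits are exactly the nonempty fibres of $\lambda$. In that case there is one orbit if $g=0$ and $\sigma$ has odd order, and there are two otherwise.

**Corollary.** Assume (A) or (B). Consider the Hurwitz space of indecomposable degree $n$ covers of $\mathbb P^1$, with ordered branch points, whose branch cycles are an $e_1$-cycle, …, an $e_r$-cycle and a conjugate of $\sigma^{-1}$ (omitted if trivial). It has **exactly two components if $g\ge1$ and all ramification indices are odd, and exactly one otherwise**. For $\sigma=1$ the inner space has the same number of components.

Indeed, by Riemann's existence theorem the components are the orbits modulo the centralizer of $\sigma$. Conjugation by a cycle of $\sigma$ of even length exchanges the two lifts of $\sigma$, by (3) below. If $\sigma$ has odd order, its centralizer fixes both lifts. In particular, for $\sigma=1$ every orbit is $S_n$-invariant.

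### Previous results

* Fried's main theorem [F] is case (A) with $\sigma=1$.
* Transpositions were treated by Clebsch and Hurwitz, with one special fibre by Kluitmann and Natanzon, and with two by Wajnryb.
* Liu and Osserman [LO] proved irreducibility for arbitrary $e_i$ when $\sigma=1$ and $g=0$.
* With one special fibre, M. Lee's work on residueless differentials treats genus $0$, and Mullane treats covers with at least $3g+n-1$ simple branch points. Mühle and Nadeau treat shortest factorizations into 3-cycles.
* The Conway–Parker theorem (see [FV]), refined by Ellenberg–Venkatesh–Westerland and Wood, classifies components for a *fixed* group when the classes are repeated sufficiently often. Here it applies only when $g$ is large in terms of $n$.
* James, Magaard and Shpectorov [JMS] settled the group $A_5$.

### What is new

Case (A) extends Fried's theorem, over its whole range of degrees and genera, to an arbitrary additional fibre. Case (B) extends it from 3-cycles to arbitrary mixtures of cycle lengths. It holds in **every genus**, needs no simple branch points, and has a threshold independent of $r$, $g$ and $\sigma$.

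To my knowledge both classifications are new, although the survey above is from memory. The proof gives $\log N(k)=O(k^4)$. I make no claim for general cycle lengths below this threshold.

### Results used

**[S]** (Serre; also Fried's Invariance Corollary.) For a transitive genus $0$ tuple of odd-order permutations with product $1$, the product of the odd-order lifts depends only on the cycle lengths.

**[JMS]** Two generating tuples of nonidentity elements of $A_5$, with product $1$ and the same multiset of classes, are braid equivalent up to $A_5$-conjugacy if they contain an involution or have the same lifting invariant. This is used only for (A).

**[ER]** Among more than $k!M^k$ distinct sets of size at most $k$, there are $M+1$ whose pairwise intersections all coincide.

Coalescing entries is Fried's technique. Minimizing the number of entries that move a point goes back to Clebsch. Comparing orbits through a common last entry is modelled on homological stability arguments.

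## 2. Words and trees

A *word* is a sequence of nontrivial cycles, its *entries*, carrying distinct labels. The *weight* of an $e$-cycle is $e-1$. The *type* of a word is the map from labels to weights, and $d$ denotes the gcd of the weights. The product of a word $P$ is $\Pi P$.

Equivalence $\sim$ is generated by the moves $(x,y)\leftrightarrow(y,x^y)$, where $x^y$ inherits the label of $x$. For words whose labels are in the same order, this is pure braid equivalence. We use three standard facts.

* **(H1)** An entry can pass a neighbour with either one of the two left unchanged. So any subword (subsequence) can be brought unchanged to the front or the end.
* **(H2)** $P\sim P^{\Pi P}$, by the full twist.
* **(H3)** A contiguous subword can be treated as one entry, its product. Moves then conjugate it as a whole.

A word with support $\Omega$ is *connected on $\Omega$* if its group is transitive on $\Omega$. It is *full on $\Omega$* if its group contains $\mathrm{Alt}(\Omega)$.

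A *datum* consists of an $n$-element set $\Omega$, a type of total weight $W$, and a permutation $\sigma$ of $\Omega$. The $c$ cycles of $\sigma$ are its *faces*, called even or odd according to their length. The *excess* $b$ and genus $g$ are defined by
$$b=W-n+1=2g+c-1 .$$
For a connected word with product $\sigma$, the number $b$ is the first Betti number of the incidence graph of points and entries, and $g$ is a nonnegative integer by Riemann–Hurwitz.

A *tree* is a connected word with $b=0$. Its product is a single cycle. A *star* is a tree whose entries share a point. For distinct points,
$$(p\,u_1\dots u_a)(p\,v_1\dots v_w)=(p\,u_1\dots u_a\,v_1\dots v_w).\tag{1}$$
Thus, if $u_1,\dots,u_a,p$ are consecutive in a face, then $\sigma=\sigma'\,(u_1\dots u_a\,p)$, where $\sigma'$ is $\sigma$ with the $u_i$ deleted.

**Lemma 1.** Let $*$ be a point in the support of a connected word. In some equivalent word, every entry moves $*$.

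*Proof.* Maximize the number of entries moving $*$. If some entry fixes $*$, there are entries $x$ moving $*$ and $y$ fixing $*$ whose supports meet. Move $y$ unchanged next to $x$, which preserves the count.

Let $\rho$ be the product of this pair, and $K$ the intersection of the two supports. Under $\rho$, a point moved only by the first factor follows that factor until it enters the support of the second. A point moved only by the second follows it until it enters $K$. So the $\rho$-orbit of $*$ meets $K$. By (H2) we can make both entries move $*$, a contradiction. ∎

**Lemma 2.** Trees with the same type and product are equivalent.

*Proof.* By Lemma 1 each is equivalent to a star at a prescribed point $*$. By (1), such a star is determined by its product and the order of its labels. Adjacent labels can be exchanged by one move followed by Lemma 1 for that pair. ∎

We therefore denote a tree by its product $z$. From $z$ we can split off a *leaf* $y=(u_1\dots u_a\,p)$, using any label of weight $a$ and any $a+1$ consecutive points. Suppose $z$ is followed by an entry $x$ that moves $p$ and fixes the $u_i$. We get the *leaf move*
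$$(z,x)\sim(z',y,x)\sim(z',x',y),\tag{2}$$
where $x'=yxy^{-1}$ is $x$ with $p$ replaced by $u_a$.

**Lemma 3.** A connected word with cycle lengths at most $k$ is full if it contains a tree, or a full subword, on more than $k$ points. Every connected word of 3-cycles is full.

*Proof.* Alternating groups on overlapping sets of size at least $3$ generate the alternating group of the union. So if a cycle $x$ moves some but not all points of $A$, and $|A|\ge3$, then $\langle \mathrm{Alt}(A),x\rangle$ contains $\mathrm{Alt}(A\cup\operatorname{supp}x)$. Adding entries one at a time, it remains to treat the tree $(x,y)$ in (1). There $y^xy^{-1}$ is a 3-cycle on three consecutive points of $xy$, and its conjugates generate the alternating group. ∎

**Lifts.** If some weight is odd, put $\lambda(P)=\Pi P$. In all cases $\lambda$ is an invariant of equivalence. Call a datum *rigid* if all weights are even, all faces are odd, and $g=0$. By [S], connected words with the same rigid datum have the same $\lambda$.

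In a double cover of $S_n$ extending $\mathrm{Spin}_n$, lifts of disjoint permutations anticommute if both permutations are odd, and commute otherwise. So if all weights are even and $t$ is a product of powers of faces of $\Pi P$, then
$$\lambda(P^t)=\operatorname{sgn}(t)\,\lambda(P).\tag{3}$$

**Bands.** A *band* for $\sigma$ is a cycle $y=(u_1\dots u_a\,p)$ with $u_i\sigma=u_{i+1}$ for $i<a$. Its *run* is $u_1,\dots,u_a$ and its *tip* is $p$. Put $\Omega_y=\Omega\setminus\{u_1,\dots,u_{a-1}\}$. Then
$$\sigma y^{-1}=\bar\sigma\,(u_a\,p),$$
where $\bar\sigma$ is $\sigma$ with $u_1,\dots,u_{a-1}$ deleted. Removing $y$ leaves a datum on $\Omega_y$ of excess $b-1$.

If the run and tip lie in different faces, $y$ *joins* them and the genus is unchanged. Otherwise $y$ *cuts* a face and the genus drops by one. The choice $p=u_a\sigma^2$ cuts off a face of length $2$, so it leaves a nonrigid datum.

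## 3. Existence

**Lemma 4.** Consider a datum whose genus is a nonnegative integer. Assume that all lengths are at most $k$ and $n\ge3k^2$, or that all lengths equal $k=3$ and $n\ge4$. Then a full word realizes the datum. If all weights are even and the datum is not rigid, both lifts occur.

*Proof.* We prove the first assertion for $n\ge2k^2$, or $n\ge4$ for 3-cycles. If $b=0$, use a star. Otherwise take a label of weight $w$ and put $m=\min(b,w)$.

If $m<w$, then $c\le w$, so some face has more than $w-m$ points. Write $\sigma=\bar\sigma\,(u_1\dots u_{w-m}\,p)$ and delete the $u_i$. If $m=w$, put $\bar\sigma=\sigma$ and choose any $p$.

Multiply $\bar\sigma$ on the right successively by $(p\,s_1),\dots,(p\,s_m)$, with distinct $s_j\neq p$ chosen as follows. If there are several faces, take $s_j$ outside the face of $p$. If there is one, take the first unused point after $p$. The latter choice puts all unused points in the other face, so the process can continue.

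The result $\pi$ has either $c-m$ faces or at most two. By (1), $\sigma=\pi x$ for a cycle $x$ of weight $w$. The remaining datum has excess $b-m\ge0$ and integral genus, so its genus is nonnegative in both cases.

Repeat until the excess is $0$, and finish with a star. Points are deleted only in the last step, so Lemma 3 shows that the word is full.

Now let all weights be even. If there is an even face, (3) gives both lifts. Otherwise $g\ge1$, and it suffices to remove entries so as to reach a datum of nonnegative genus with an even face.

While $c\ge k$ and all faces have length at most $k$, remove a cycle whose points lie in distinct faces. This merges those faces, keeps all faces odd, and preserves $g$. Once a face has length greater than $k$, remove a band cutting off a face of length $2$.

This procedure can fail only for 3-cycles with face lengths $(3,1)$ or $(3,3)$. There let $(1\,2\,3)$ be a face and $4$ another point. Then $\sigma\,(1\,2\,4)$ has two faces, one of them $(2\,3)$, and leaves genus $g-1$. ∎

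We will use the following consequence.

> **(R)** Remove a last entry $y$ from a datum, without changing its set of weights. Suppose that the remaining datum satisfies Lemma 4, and that either it is nonrigid or both data are rigid. Then every value of $\lambda$ realized by a connected word for the original datum equals $\lambda(P_1,y)$ for a full word $P_1$ realizing the remaining datum.

Proposition 7 and Lemma 3 will show that primitive words of large degree are full. So the Theorem reduces to **uniqueness**: full words with the same support, type and $\lambda$ are equivalent.

## 4. Primitive words contain large trees

In this section all lengths are at most $k$. A *sunflower* with core $K\ne\emptyset$ is a subword whose supports properly contain $K$ and pairwise meet exactly in $K$. Its *petals* are these supports minus $K$.

A cycle $y$ *respects* $K$ if $K$ is a block of $\langle y\rangle$. If $y$ also meets $K$, then either $\operatorname{supp}y\subseteq K$, or $K$ is an orbit of the subgroup of order $|K|$ of $\langle y\rangle$. If $y$ does not respect $K$, the first set $K^{y^i}$, $i\geq1$, that meets $K$ is different from $K$.

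**Lemma 5.** Suppose a word contains a sunflower with $m\ge32k$ members, and an entry $y$ not respecting its core $K$. Then an equivalent word contains a sunflower with a smaller core and at least $m/2^{k+2}$ members.

*Proof.* **Case 1: more than half the members do not respect $K$.** Bring these to the front and group them into adjacent pairs $(x,x')$. For each pair put $\rho=xx'$, and let $K^{x^i}$ be the first translate meeting $K$.

With $h=\rho^{i-1}x$ we have $K^h=K^{x^i}$. Hence the support of $hx'h^{-1}=\rho^ix'\rho^{-i}$ meets $K$ in a proper nonempty subset. By (H2) this cycle is an entry of an equivalent pair.

There are at least $m/8$ pairs, and their supports are disjoint outside $K$. Since $|K|\le k-1$, at least $m/2^{k+2}$ of them give the same subset.

**Case 2: at least half the members respect $K$.** At least $m/4$ of these lie on one side of $y$. Reversing the word and inverting its entries if necessary, assume they precede $y$. Discard the at most $k$ whose petals meet $\operatorname{supp}y$. Split the rest into halves, giving a subword $(X,X',y)$.

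Put $\zeta=\Pi X'$ and $\rho=\zeta y$. The translates of $K$ under powers of the members of $X'$ partition $\operatorname{supp}X'$. On these sets $X'$ acts as a star, so $\zeta$ permutes them in one cycle.

Under powers of $\rho$, the set $K$ therefore runs through the petals of $X'$ and then becomes $K^y,K^{y^2},\dots$, up to the first translate $K'$ that meets $K$. We have $K'\ne K$. Applying (H2) to $(X',y)$ replaces $X'$ by a sunflower $X''$ with core $K'$, whose support avoids the petals of $X$. Discard the at most $k$ members of $X''$ whose petals meet $K$.

Let $x$ be the last member of $X$ and $x''$ the first of $X''$. One move produces $t=xx''x^{-1}$. Its support consists of $K'\setminus K$, the petal of $x''$, and part of the petal of $x$. So $t$ commutes with the other members of $X$.

Move $t$ to the front, discard $x$ using (H1), and repeat. The resulting entries $t$ form a sunflower with core $K'\setminus K$ and at least $m/8-2k\ge m/16$ members. ∎

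**Lemma 6.** Suppose a primitive word contains a sunflower with $m\geq2$ members and a core of size $\kappa\ge2$. Then an equivalent word contains such a sunflower together with an entry not respecting its core.

*Proof.* We may assume that the members respect the core, which is then a block of the group they generate. Among all equivalent words, choose a longest connected initial segment $P$ containing such a sunflower whose core is a block of $\langle P\rangle$. By primitivity $P$ is not the whole word. Move an entry $y$ meeting $\operatorname{supp}P$ unchanged to the next position.

Suppose $y$ respects every block of this system. Then either it lies within one block, or every block it meets is an orbit of the subgroup of order $\kappa$ of $\langle y\rangle$. In the second case, the remaining orbits of that subgroup in $\operatorname{supp}y$ avoid $\operatorname{supp}P$. In both cases the block system extends to $(P,y)$, contradicting maximality. So $y$ fails to respect some block $B$.

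Each entry of $P$ either lies within a block, or is supported on a union of blocks which it permutes cyclically. On the blocks, the entries of the second kind form a connected word, and the sunflower becomes a star. By (H3) and Lemmas 1 and 2, a braid turns this star into a star at $B$. The same braid applied within $P$ gives a sunflower with core $B$. ∎

**Proposition 7.** Let $n>(2^{k^2+5}k^3L)^k$. Given a primitive word on $n$ points and a nonempty set $I$ of at most $L$ labels, some equivalent word begins with a tree whose set of labels is $I$.

*Proof.* Put $m=32k^2L$ and $M=2^{k^2}m$. By Lemma 1, assume all entries share a point. There are at least $n/k>k!M^k$ distinct supports, so [ER] gives a sunflower with $M$ members. Applying Lemmas 6 and 5 at most $k-2$ times gives a star $z$ with at least $m$ entries.

Let $x$ be an entry outside $z$ with label in $I$. By (H3) and Lemma 1, arrange that $x$ follows $z$ and meets it. As long as $z$ has at least $k^2$ points, some common point is preceded in $z$ by $k-1$ points fixed by $x$.

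If there are several common points, apply (2) there, using a leaf whose label is not in $I$. This lowers their number by one. When only one remains, $x$ joins the tree.

Inserting all of $I$ costs at most $kL$ entries, so the tree stays large enough throughout. Finally, rewrite it as a star with the labels $I$ first. ∎

**Lemma 8.** Exchanging two labels of equal weight preserves the class of a primitive word if $n$ is large in terms of $k$. The same holds for connected words of 3-cycles with $n\ge5$.

*Proof.* By Lemma 2, two such labels can be exchanged whenever they form a tree in some equivalent word. So Proposition 7 gives the first assertion.

For 3-cycles, make all entries move $*$. If no two meet only in $*$, then all share a second point, because $n\ge5$. Take three of them, $x,x',x''$ in order, with distinct supports. Then $x^{x'}$ meets $x''$ in one point. So in either case we obtain a tree $z$ with two entries.

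Any other entry $y$ can be made to meet the 5-cycle $z$. Some three consecutive points of $z$ then contain exactly one point of $y$. Splitting them off as a leaf shows that the label of $y$ can be exchanged with a label of $z$. ∎

From now on we need not track which label of a given weight an entry carries.

## 5. Comparing classes through bands

This section is an inductive step. We work in one of two settings:

* case (A) with $n\ge6$, uniqueness being known in degrees $5,\dots,n-1$;
* $d\le2$ and $n$ large in terms of $k$ and $b$, uniqueness being known for excess $b-1$ in degrees at least $n-k$.

Fix a weight $a$ carried by at least three labels. All bands will have weight $a$. A class $O$ *ends in* the band $y$ if it contains a word $(P,y)$ with $P$ full on $\Omega_y$.

Let $F_0,\dots,F_{c-1}$ be the faces of $\sigma$, and $T$ the group they generate. Put $T^+=T$ if $d=1$, and $T^+=T\cap A_n$ if $d=2$. The group $T$ acts on classes by conjugation, and $\sigma$ fixes every class by (H2).

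**Lemma 9.** Let $O,O'$ be classes of full words with the same datum and the same $\lambda$.

1. If they end in the same band, then $O=O'$.
2. Let $O$ end in $x$, and put $\pi=\sigma x^{-1}$. Let $y=(u_1\dots u_a\,p)$ be a band supported in $\Omega_x$, with $u_2,\dots,u_a$ fixed by $x$. If $\lambda(P_1,y,x)=\lambda$ for some $P_1$ of the remaining type, full on $\Omega_x\cap\Omega_y$, then $O$ ends in $y$. Such a $P_1$ exists if the datum of $\pi y^{-1}$ is nonrigid of genus at least $0$.
3. For $x,y$ as in 2, suppose $x$ also fixes $u_1$ and $u_a\sigma$, and $y$ joins two faces of $\pi$. Then $O$ ends in $y$ or in $y^+$, the band obtained by advancing the run one step.
4. Suppose $c\ge3$ and, for every $j\ge1$, $O$ ends in a band with run in $F_0$ and tip in $F_j$. Then $T^+$ fixes $O$.
5. Suppose $T^+$ fixes $O$, and both classes end in bands with run in $F_0$ and tip in $F_1$. If $d=2$ and $F_0,F_1$ are precisely the even faces, assume also $g=0$. Then $O=O'$.

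*Proof.* Part 1 is the induction hypothesis.

For part 2, note that $y$ is also a band for $\pi$. Induction gives $(P_1,y,x)\in O$, and this word is equivalent to $(P_1,yxy^{-1},y)$. The cycle $yxy^{-1}$ fixes $u_1,\dots,u_{a-1}$, moves every point of $\Omega\setminus\Omega_x$, and meets $P_1$. So $(P_1,yxy^{-1})$ is full on $\Omega_y$. The last sentence follows from (R).

In part 3, (R) supplies $P_1$ unless $d=2$ and $y$ joins the only two even faces of $\pi$. In that case choose any full $P_1$ with the required product. Conjugating $(P_1,y)$ by the face of $\pi$ containing the run changes the sign of its lift and replaces $y$ by $y^+$. So part 2 applies to one of the two bands.

For part 4, induction and (3) show that an element of $T^+$ supported off some $F_0\cup F_j$ fixes $O$. The group $T^+$ is generated by $\sigma$, the powers of single faces $F_i$ ($i\ge1$) that lie in $T^+$, and, when $d=2$, the products $F_iF_j$ of two even faces ($i,j\ge1$). All of these are covered except $F_1F_2$ when $c=3$. In that case $F_0$ has odd length $\mu$, and $\sigma^\mu$ equals $F_1F_2$ modulo $\langle F_1^2,F_2^2\rangle$.

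For part 5, the two bands satisfy $y'=y^t$ for some $t\in\langle F_0,F_1\rangle$. We may multiply $t$ by any other face. If this allows $t\in T^+$, apply part 1. Otherwise $d=2$ and $F_0,F_1$ are the only even faces, so removing $y'$ leaves a rigid datum. Then $O^t$ and $O'$ have the same lift, contradicting (3). ∎

## 6. Case (B) when $d\le2$

### 6.1 Bounded excess

We prove uniqueness for $n\ge N_b(k)$ by induction on $b$. Lemma 2 is the case $b=0$. Let $b\ge1$, let $O,O'$ be as in Lemma 9, and let $F_0$ be a longest face. Its length $\mu\ge n/(b+1)$ is large.

**Every class ends in a band.** By Proposition 7, some representative begins with a tree $z$ having a label of weight $a$ and more than $(2b+2)k$ points. Choose such a tree with as many entries as possible.

Every later entry that meets $z$ does so in at least two points. Counting independent cycles in the incidence graph, the set $J$ of points of $z$ moved by later entries has $1\le|J|\le2b$. So some $p\in J$ is preceded in $z$ by points $u_1,\dots,u_a\notin J$.

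Bring an entry $x$ moving $p$ next to $z$. This does not change $J$. Then (2) gives
$$(z,x,R)\sim(z',x',y,R)\sim(z',x',R,y^{\Pi R}).$$
Since $x'$ still meets $z'$, the word $(z',x',R)$ is connected, hence full, on $\Omega\setminus\{u_1,\dots,u_{a-1}\}$. The last entry is the required band.

**Case $g=0$, $c=2$.** The class contains $(z,x)$, where the tree $z$ contains every weight and meets $x$ in two points. The remaining points of $z$ form two intervals, each lying in a single face of $\sigma$. So some long interval lies in $F_0$. The leaf move at its end gives a band with run in $F_0$. Its tip lies in $F_1$, since $g=0$.

For any weight $w$ of the type, we can also split off a leaf $\ell$ inside this interval. It commutes with $x$. So $O$ contains $(P',\ell)$ with $\Pi P'=F_0'F_1$, where $F_0'$ has length $\mu-w$.

By (H2) applied to $P'$, the element $F_1^{\mu-w}$ fixes $O$. So does $\sigma^\mu=F_1^\mu$. Hence $T^+=\langle\sigma,F_1^d\rangle$ fixes $O$, and Lemma 9(5) applies.

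**Case $g=0$, $c\ge3$.** The class ends in a band $x$ joining two faces. If these are not $F_0,F_j$, apply Lemma 9(3) with a run in $F_0$ away from $x$ and a tip in $F_j$. If they are $F_0,F_j$, first do this with another index. So the hypothesis of Lemma 9(4) holds, and Lemma 9(5) gives $O=O'$.

**Case $g\ge2$, or $g=1$ and $c\ge2$.** We may assume that $O,O'$ end in bands $x,x'$ leaving positive genus. This is automatic if $g\ge2$. If $c\ge2$, Lemma 9(3) replaces a cutting band by one joining $F_0$ to $F_1$.

Choose $a+2$ consecutive points of $F_0$ fixed by $x$ and $x'$. They give a band $y$ cutting off a face of length $2$. By Lemma 9(2), both classes end in $y$.

**Case $g=1$, $c=1$.** Let $\sigma=(1\,2\dots n)$, and let $O,O'$ end in $x,x'$. Each band cuts $\sigma$ into two intervals. Conjugating by powers of $\sigma$, assume that in both cases a shorter interval starts at $1$.

Take $y$ with tip $1$ such that the runs of $y$ and $y^+$ lie strictly between $n/2+k$ and $n-k$. Then $y$ joins the two faces of $\sigma x^{-1}$, and also those of $\sigma x'^{-1}$. If $d=1$, both classes end in $y$.

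If $d=2$, position the run so that both faces of $\sigma y^{-1}$ are odd. By rigidity, all classes ending in $y$ have the same lift $\lambda_y$. Any tree $P_1$ of the remaining type with product $\sigma x^{-1}y^{-1}$ gives a word $(P_1,y,x)$ whose class ends in $y$, and likewise for $x'$.

So if $\lambda=\lambda_y$, Lemma 9(2) shows that both classes end in $y$. Otherwise neither does, and both end in $y^+$ by Lemma 9(3). This completes the induction.

### 6.2 Removing the dependence on $b$

Choose $N'\ge3k^2$ so that uniqueness holds for $b\le11k$ and $n\ge N'$. As before, $a$ is a weight carried by at least three labels.

**Claim.** Let $b\ge10k$. There is a cycle $y$ of weight $a$ whose removal, keeping all of $\Omega$, satisfies (R). Moreover, given cycles $x,x'$ of weight $a$ whose removals leave nonnegative genus on $\Omega$, one $y$ satisfies (R) for both $\sigma x^{-1}$ and $\sigma x'^{-1}$.

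Removing a cycle of weight $a$ lowers the genus by at most $a$. So if $g\ge2k$, any $y$ works. Otherwise $c>6k$, and there are $a+2$ faces of equal parity avoiding $x$ and $x'$. Let $y$ have one point in each of $a+1$ of them. Its removal preserves the genus. If these faces are even, an even face survives. If they are odd, rigidity is unchanged. This proves the claim.

Now fix $n$ large enough for Proposition 7 with $L=N'$, and induct on $b$. Let $b>11k$.

Each class has a representative starting with a tree of $N'$ entries that contains every weight and three labels of weight $a$. Add entries to this initial segment one at a time, each meeting its current support. The excess grows by less than $k$ at each step. So we reach a full segment $Q$ of excess between $10k$ and $11k$.

By the claim and §6.1, $Q\sim(Q_1,y_0)$, where $y_0$ has weight $a$ and $Q_1$ is full on the same support as $Q$. Move $y_0$ to the end, leaving the other entries unchanged.

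Thus $O,O'$ contain words $(P,x),(P',x')$ with $P,P'$ full on $\Omega$. By the claim and induction, $P\sim(P_1,y)$ and $P'\sim(P_1',y)$, with the same $y$ and with $P_1,P_1'$ full on $\Omega$. Therefore
$$(P_1,yxy^{-1},y)\in O,\qquad (P_1',yx'y^{-1},y)\in O'.$$
Induction, applied after deleting $y$, gives $O=O'$. ∎

## 7. Case (B) when $\sigma$ has a fixed point

For $a\ge2$, a *bigon at $*$* is an adjacent pair
$$u=(s_1\dots s_{a-1}\,*\,q),\qquad v=(q\,*\,t_1\dots t_{a-1})$$
whose supports meet only in $\{*,q\}$. Its product is the cycle $(q\,s_1\dots s_{a-1}\,t_1\dots t_{a-1})$, of weight $2a-2$.

Call a connected word *contractible at $*$* if it has such a bigon and no other entry moves $*$. Replacing the bigon by its product gives a connected word on $\Omega\setminus\{*\}$.

Bigons at $*$ with the same product are conjugate by a power of that product. So, by (H2) and (H3), words with equivalent labelled contractions are equivalent. All bigons of weight $a$ are conjugate, so for even weights contraction changes $\lambda$ by a sign depending only on $a$.

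Now let $\sigma$ fix $*$. By §6 we may assume $d\ge3$. Put $L=10k^2$ and choose a weight $a$ carried by at least $L$ labels. After contracting a bigon of weight $a$, the gcd of the weights is $\gcd(d,2)$ and all lengths are less than $2k$. By §6, it suffices to find in each class a contractible word whose contraction is full.

By Proposition 7 and Lemma 1, the class contains a word $(R,z,X)$ in which the entries of $R$ fix $*$, and $z$ is a tree of $L$ entries of weight $a$ whose support contains $*$. Choose $X=(x_1,\dots,x_s)$ as short as possible. It is nonempty because $\sigma$ fixes $*$. Every entry of every word equivalent to $X$ moves $*$, since an entry fixing $*$ could be moved unchanged into $R$.

**The support of $X$ has at most $k^2$ points.** Let $D_j$ be the set of points $*h$, where $h$ runs over the products of subsequences of $x_1,\dots,x_j$. For $j<s$, each $hx_sh^{-1}$ occurs in a word equivalent to $X$, by (H1). Hence $D_{s-1}\subseteq\operatorname{supp}x_s$.

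If $D_j=D_{j-1}$, this set is $x_j$-invariant and contains $*$, so it contains $\operatorname{supp}x_j$. Equality fails for at most $k-1$ indices $j<s$. This proves the bound.

Write $z$ as a star $(y_1,\dots,y_L)$ at $*$. Choose $i>2k+2$ such that the petals of $y_{i-1}$ and $y_i$ avoid $\operatorname{supp}X$.

Move $y_i$ unchanged to the end. Each entry $t$ that it passes becomes $y_ity_i^{-1}$, which fixes $*$. Now move it back, leaving those entries unchanged. We obtain
$$(R,y_1,\dots,y_{i-1},v,R'),$$
where the entries of $R'$ fix $*$, and $v$ avoids the petal of $y_{i-1}$.

Put $z'=y_1\cdots y_{i-1}$ and $q=*z'$. Since $\sigma$ fixes $*$, we have $qv=*$. Split from $z'$ the leaf $u=(s_1\dots s_{a-1}\,*\,q)$. The $s_j$ lie in the petal of $y_{i-1}$, so $(u,v)$ is a bigon.

The rest of the tree avoids $*$ and has more than $2k$ points. So the word is contractible, and its contraction is full by Lemma 3. This proves (B). ∎

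In §6.1, for $b\le11k$, Proposition 7 is used with $L=O(k^2)$, so $\log N'=O(k^3)$. Its use with $L=N'$ then gives $\log N(k)=O(k^4)$.

## 8. Case (A)

All entries are now 3-cycles. We induct on $n$.

### Step 1: five points

If $\sigma=1$, use [JMS], Lemma 8, and the standard fact that inner conjugation of a product-one word is realized by braids.

Otherwise append $\sigma^{-1}$ to the two words $P,P'$ and apply [JMS]. The braid can be chosen to return the last strand to its place. This is automatic unless $\sigma$ is a 3-cycle, and then Lemma 8 applies.

Modulo conjugation, the action factors through the mapping class group of the punctured sphere. There the stabilizer of the last puncture is generated by the half twists of the other punctures. Hence $P'\sim P^h$ for some $h\in C_{A_5}(\sigma)$.

If $h\notin\langle\sigma\rangle$, then $\sigma$ and $h$ generate a Klein four-group. Its preimage in $\mathrm{Spin}_5$ is the quaternion group, so $h$ would change $\lambda$. Thus $h\in\langle\sigma\rangle$, and (H2) proves uniqueness.

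We record a consequence.

> **(F)** Let a connected word on five points have $b\ge1$, and let $*$ be one of the points. If the product fixes $*$, the word is equivalent to one contractible at $*$. Otherwise it is equivalent to $(P,y)$ with $P$ connected on the other four points.

It suffices to construct such a word with the correct lift. In the first case, the contracted datum has the same genus and rigidity. Apply Lemma 4 and expand one entry into a bigon. In the second case, use a band whose run starts at $*$. If $c=1$, cut off a face of length $2$. If $c\ge2$, join two faces, conjugating by the face of the tip if the lift needs correcting.

From now on $n\ge6$. By Lemma 2 we may assume $b\ge1$.

### Step 2: isolating a point

Among equivalent words $(R,X)$ in which the entries of $R$ fix $*$, choose $X$ as short as possible. When $\sigma$ moves $*$, we may also require that $R$ be connected on $\Omega\setminus\{*\}$, provided some representative has this property. We show that $X$ can be taken to be a single entry or a bigon.

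As in §7, every entry of every word equivalent to $X$ moves $*$. So whenever $x$ precedes $x'$ in such a word,
$$*x\in\operatorname{supp}x',\qquad *x'^{-1}\in\operatorname{supp}x .\tag{4}$$
Consequently, adjacent entries with different supports form a bigon. Rotating that bigon by (H2) lets its second common point take three values. By (4), any third entry would move these three points as well as $*$, which is impossible.

It remains to treat the case where $X$ has at least two entries, all with support $\{*,p,q\}$. We enlarge $X$ to a connected subword on exactly five points.

Some entry $y$ of $R$ meets $\{p,q\}$. If it does so in one point, add it. Otherwise its support is $\{p,q,s\}$, and another entry $y'$ meets this set without lying in it. If $y'$ has one new point, add both $y$ and $y'$. If it has two, then $y'$, or its conjugate by $y^{\pm1}$ obtained by moves within $R$, meets $\{p,q\}$ in one point. Add that entry.

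Now apply (F). If $\sigma$ fixes $*$, we obtain a bigon. Otherwise we shorten $X$ while preserving any required connectedness of $R$, a contradiction.

In particular, **if $\sigma$ has a fixed point, contraction and induction finish the proof.** Assume henceforth that it has none.

### Step 3: every class ends in a band

By Step 2, it suffices to find, after moves, a connected subword on exactly $n-1$ points. We prove this for every connected word with $n\ge4$ and $b\ge1$, by induction on its length.

For $n=4$ take one entry. For $n=5$ use (F), noting that a bigon has four points. For $n\ge6$, write the word as $(P,x)$ with $P$ connected on its support.

* If $P$ has $n-1$ points, we are done.
* If $P$ has $n$ points, apply induction unless $P$ is a tree. In that case $n\ge7$, so some point of $x$ is preceded in $\Pi P$ by two points fixed by $x$. Use the subword $(z',x')$ from (2).
* If $P$ has $n-2$ points, induction gives $P\sim(P_1,P_2)$ with $P_1$ connected and missing just one point $s$ of $\operatorname{supp}P$. If $x$ meets $P_1$, use $(P_1,x)$. Otherwise first conjugate $x$, by moves within $(P_2,x)$, by the inverse of an entry moving $s$.

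We will use the following instance of Lemma 9(3).

> **(J)** If $O$ ends in a band avoiding a face $F$, then it ends in a band with run in $F$ and tip in any prescribed other face.

### Step 4: $c\ge3$

One application of (J), if needed, gives a band avoiding $F_0$. Another gives a band with run in $F_0$ and tip in any prescribed $F_j$. Number the faces so that $F_0,F_1$ are not precisely the even faces. Parts 4 and 5 of Lemma 9 give uniqueness.

### Step 5: $c\le2$ and $n\ge7$

Let $F_0$ be a longest face, and let $O$ end in $x$. If $c=2$, we may assume by (J) that $x$ joins the two faces. In either case $F_0$ contains consecutive points $v_1,v_2,v_3$ with $v_2,v_3$ fixed by $x$. These points are also consecutive in $\sigma x^{-1}$.

Put $\ell=(v_1\,v_2\,v_3)$. Removing this leaf from $\sigma x^{-1}$ leaves a datum on $n-3\ge4$ points with the same genus and rigidity. By (R) and induction, $O$ contains
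$$(P_1,\ell,x)\sim(P_1,\ell x\ell^{-1},\ell),$$
where $(P_1,\ell x\ell^{-1})$ is connected on $\Omega\setminus\{v_1,v_2\}$. By (H2), we can prescribe the position of $\ell$ in $F_0$. Uniqueness in degree $n-2\ge5$ now applies.

### Step 6: $c\le2$ and $n=6$

Here $\sigma=F_0F_1$, where $F_0$ has length $\mu=3$ or $4$. By (J), $O$ ends in a joining band $x$.

We first arrange that its run lies in $F_0$. If it lies in $F_1$, write $\sigma x^{-1}=(v_0\dots v_4)$, where $v_0$ is the tip and $F_0=(v_0\dots v_{\mu-1})$. For $g\ge1$, apply Lemma 9(2) to the band $(v_1\,v_2\,v_4)$. For $g=0$, apply the leaf move at $v_\mu$.

Write $F_0=(1\dots\mu)$ and $F_1=(\mu+1\dots6)$. For $x=(1\ 2\ \mu{+}1)$ we have $\sigma x^{-1}=(2\,3\,4\,5\,6)$.

* **$\mu=4$, $g=0$.** Here $T^+=\langle\sigma\rangle$, so Lemma 9(5) applies.
* **$\mu=4$, $g\ge1$.** By (H2), every class ends in $(1\,2\,5)$ or $(1\,2\,6)$. In the first case it also ends in $(2\,3\,5)$, by Lemma 9(2). Conjugating by $\sigma^{-1}$ gives $(1\,2\,6)$. So Lemma 9(1) applies.
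* **$\mu=3$.** Renumbering within the faces, let $(P,x)\in O$ with $x=(1\,2\,4)$. If $g=0$, split the leaf $F_1$ from the tree $P$. If $g\ge1$, then (R) and Step 1 give $P\sim(P_1,(3\,4\,6))$. The tree $((3\,4\,6),x)$ has product $(3\,1\,2\,4\,6)$, and we split the leaf $F_0$ from it.

  In both cases $O$ contains a word $(P',F_i)$ with $\Pi P'=F_{1-i}$. By (H2), both $F_{1-i}$ and $\sigma$ fix $O$. Hence $T$ does, and Lemma 9(5) applies.

This proves (A) and completes the proof of the Theorem. ∎

## References

* [ER] P. Erdős and R. Rado, *Intersection theorems for systems of sets*, J. London Math. Soc. 35 (1960).
* [F] M. D. Fried, *Alternating groups and moduli space lifting invariants*, Israel J. Math. 179 (2010).
* [FV] M. D. Fried and H. Völklein, *The inverse Galois problem and rational points on moduli spaces*, Math. Ann. 290 (1991).
* [JMS] A. James, K. Magaard and S. Shpectorov, *The lift invariant distinguishes components of Hurwitz spaces for $A_5$*, Proc. Amer. Math. Soc. 143 (2015).
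* [LO] F. Liu and B. Osserman, *The irreducibility of certain pure-cycle Hurwitz spaces*, Amer. J. Math. 130 (2008).
* [S] J.-P. Serre, *Relèvements dans $\tilde A_n$*, C. R. Acad. Sci. Paris 311 (1990).
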